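# The topological entropies of rational polynomial maps are exactly the upper-computable numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor asked whether the topological entropy of an explicitly given dynamical system can be computed to any prescribed accuracy. We show that the answer is negative for polynomial maps, even for quadratic self-maps, with rational coefficients, of a cube of fixed dimension. We also determine which numbers are entropies of polynomial self-maps of cubes with rational coefficients: they are exactly the nonnegative upper-computable reals.

## 1. Introduction

A real number is *upper-computable* (or $\Pi_1$) if it is the infimum of a computable sequence of rationals. A *$\mathbb Q$-polynomial map* is a polynomial map with rational coefficients. We write $h(F)$ for topological entropy, with natural logarithms.

### Previous results

Milnor's question [Mi] (see also [AM, Question 2]) has a negative answer for cellular automata, by Hurd, Kari and Culik [HKC], and for continuous piecewise affine maps in dimension four, by Koiran [Koi]. The possible entropies are exactly the nonnegative upper-computable numbers for multidimensional shifts of finite type (Hochman and Meyerovitch [HM]) and for one-dimensional cellular automata (Guillon and Zinoviadis [GZ]).

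Gangloff, Herrera, Rojas and Sablik [GHRS] proved that the entropy of every computable system is a $\Sigma_2$ number. They characterized the entropies of computable maps of the Cantor set and of the interval, and proved that entropy is computable in the logistic family.

These hardness constructions prescribe a map independently on different regions, which is impossible for a polynomial. As Milnor notes, Misiurewicz showed that entropy can be discontinuous in smooth families. This rules out algorithms that read only approximations of the coefficients. It does not rule out algorithms that read exact rational coefficients, and it gives no map whose entropy is a noncomputable number. For polynomial vector fields, Korda [Kor] and Shevchenko, Liu and Liu [SLL] recently proved that stability is undecidable. Those theorems do not concern entropy.

To my knowledge, Milnor's question was open for $\mathbb Q$-polynomial maps, and no such map was known to have noncomputable entropy.

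### New results

**Theorem 1.** There is an integer $d_0$ such that the following are equivalent for a real number $\xi\ge0$.

- (a) $\xi$ is upper-computable.
- (b) $\xi$ is the entropy of a $\mathbb Q$-polynomial self-map of some cube $[0,1]^d$.
- (c) $\xi$ is the entropy of a $\mathbb Q$-polynomial self-map of $[0,1]^{d_0}$.
- (d) $\xi$ is the entropy of a $\mathbb Q$-polynomial self-map of degree at most two of some cube.

**Theorem 2.** There is an integer $d_1$ such that the class $\mathcal Q$ of $\mathbb Q$-polynomial self-maps of $[0,1]^{d_1}$ of degree at most two has the following properties.

- (i) From a Turing machine one can compute $F\in\mathcal Q$ with $h(F)=0$ if the machine halts, and $h(F)>1$ otherwise. Hence no algorithm approximates entropy on $\mathcal Q$ to within $1/2$.
- (ii) Every upper-computable number in $[0,1]$ is the entropy of a map in $\mathcal Q$. In particular, some map in $\mathcal Q$ has noncomputable entropy.
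- (iii) The set $\{F\in\mathcal Q:h(F)=0\}$ is $\Pi^0_2$-complete.

The dimensions are not optimized, and the maps constructed are not invertible.

### Method

Our construction resembles the error-detection idea of [GHRS, §4.1]. There, a map keeps checking an enumerated list of constraints, and a violation creates an error that spreads and destroys entropy. Here the constraints are upper bounds on a conserved real parameter $c$.

The difficulty is to make a polynomial on a compact set perform infinitely many checks. For this we use pinched skew products over irrational rotations [GOPY, Ke]. The times elapsed since several independent pinches serve as the integer unknowns of a Diophantine equation. Every invariant measure that can produce entropy has every tuple of such times represented in its support. A violation stops a clock forever, and each turn of the clock produces entropy exactly $\log2$.

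### Conventions and quoted results

A *box* is a product of nondegenerate compact intervals with rational endpoints. Every box is affinely equivalent over $\mathbb Q$ to a cube. A complex coordinate counts as two real ones. The unit circle $\mathbb T$ carries normalized Lebesgue measure, and $0\in\mathbb N$.

Besides textbook facts, we use four results.

**(T1)** (Davis–Putnam–Robinson–Matiyasevich [Ma].) Let $(W_e)_{e\in\mathbb N}$ be the standard enumeration of the computably enumerable subsets of $\mathbb N^2$. There is an integer polynomial $P(e,n_1,\dots,n_k)$ such that $(n_1,n_2)\in W_e$ if and only if $P(e,n)=0$ for some $n_3,\dots,n_k\in\mathbb N$.

**(T2)** (Baker; a standard case of [Ba, Theorem 3.1].) If $\lambda\in\mathbb T$ is algebraic and not a root of unity, there are $\gamma,\sigma>0$ with $|\lambda^n-1|\ge\gamma n^{-\sigma}$ for all $n\ge1$.

For a sequence of self-maps of a compact metric space, let $s_n(\varepsilon)$ be the largest number of orbits that are pairwise more than $\varepsilon$ apart at some time in $\{0,\dots,n\}$. The *entropy of the sequence* is $\lim_{\varepsilon\to0}\limsup_n \frac1n\log s_n(\varepsilon)$.

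**(T3)** Let $F(x,p)=(f(x),F_x(p))$ be continuous on a product of compact metric spaces. Let $h_x$ be the entropy of the sequence $F_x,F_{f(x)},\dots$. Then $h(F)\le h(f)+\sup_xh_x$ (Bowen [Bo, Theorem 17]). If $h(f)=0$, then $h(F)=\sup_\nu\int h_x\,d\nu$, over ergodic $f$-invariant probability measures $\nu$ (Ledrappier–Walters [LW], with the variational principle and ergodic decomposition).

**(T4)** (Yomdin–Gromov algebraic lemma, with the bound of Binyamini–Novikov [BN, Theorem 1].) For each $N$ there is an integer $a_N$ with the following property. Let $Y\subset[0,1]^N$ have dimension $d$ and be defined by polynomial equations and strict inequalities whose degrees sum to at most $\beta$. For each $r\ge2$, the set $Y$ is covered by at most $(r\beta)^{a_N}$ maps $(0,1)^d\to Y$ of class $C^r$ whose partial derivatives of order at most $r$ are bounded by $r!$.

## 2. A pinched skew product

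Define the $\mathbb Q$-polynomials
$$g(z)=\frac{|z(z-1)|^2}{104},\qquad \Psi(y)=400\int_0^y(1-s^2)^{10^6}\,ds,$$
and put $y_*=1/2000$. On $[-2,2]^2$ we have $0\le g\le1$, and $g$ vanishes only at $0$ and $1$.

On $[-1,1]$, the polynomial $\Psi$ is odd and increasing, and comparison with a Gaussian integral gives $|\Psi|<2/5$. Bernoulli's inequality gives
$$\Psi(y)\ge300\min(y,y_*)\qquad(0\le y\le1).\tag{1}$$
Also $\Psi(y)=y\chi(y^2)$, where $\chi(u)=400\int_0^1(1-us^2)^{10^6}ds$ satisfies $\chi>0$ and $\chi'<0$ on $[0,1]$.

Fix $\lambda\in\mathbb Q(i)\cap\mathbb T$, not a root of unity.

**Lemma 3.** There are $\beta>0$ and a set $B\subset\mathbb T$, containing $1$ and having positive measure in every neighbourhood of $1$, such that
$$\prod_{l=1}^n300\,g(\lambda^{-l}z)\ge\beta\,(300/208)^n\qquad(z\in B,\ n\ge1).\tag{2}$$

*Proof.* Using arc distance, let
$$B=\{z:\operatorname{dist}(z,\lambda^l)\ge \operatorname{dist}(1,\lambda^l)/(8l^2)\text{ for all }l\ge1\}.$$
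Then $1\in B$. Suppose the $l$-th excluded arc meets the arc of radius $r$ about $1$. Then $\frac78\operatorname{dist}(1,\lambda^l)\le r$, so the excluded arc has length at most $2r/(7l^2)$. These lengths sum to less than $r$, which proves the claim about measure.

Below, $C$ denotes constants depending only on $\lambda$. For $z\in B$ and $u>0$, let $N(u)$ count the $l\in\{1,\dots,n\}$ with $|z-\lambda^l|<\exp(-u)$. By (T2), two such indices differ by at least $(\gamma\exp(u)/2)^{1/\sigma}$. Hence
$$N(u)\le1+Cn\exp(-u/\sigma).$$
By (T2) and the definition of $B$, we also have $N(u)=0$ for $u>C\log(2n)$.

Put $\ell(w)=\log|w-1|$ and $\ell_s=\max(\ell,-s)$. Then
$$\sum_{l=1}^n(\ell_s-\ell)(\lambda^{-l}z)=\int_s^\infty N(u)\,du\le C\log(2n)+Cn\exp(-s/\sigma).$$
Fix $s$ so that the last term is at most $n/10$. The function $\ell_s$ is continuous and $\int\ell_s\ge\int\ell=0$. Unique ergodicity of the rotation gives $\sum_{l=1}^n\ell_s(\lambda^{-l}z)\ge-n/10-C$.

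Therefore $\sum_{l=1}^n\ell(\lambda^{-l}z)\ge-n/5-C\log(2n)$. Since $2/5<\log2$, we get $\prod_{l=1}^n|\lambda^{-l}z-1|^2\ge\beta2^{-n}$ for some $\beta>0$. This is (2). ∎

Consider the map $f_\lambda(z,y)=(\lambda z,g(z)\Psi(y))$ of $\mathbb T\times[0,1]$. Define
$$\varphi_0=1,\qquad\varphi_{n+1}(\lambda z)=g(z)\Psi(\varphi_n(z)).$$
These rational trigonometric polynomials decrease to a function $\varphi$ with invariant graph. Let $\mu$ be the lift of Lebesgue measure to this graph.

Part (a) below is due to Keller [Ke], and (b) is related to Jäger's work on the closure of such graphs [J]. We prove everything we need.

**Lemma 4.**

- (a) $\varphi>0$ almost everywhere, and $\mu$ is the only $f_\lambda$-invariant probability measure for which $y>0$ almost everywhere.
- (b) The support of $\mu$ contains a point $(1,\hat y)$ with $\hat y>0$.
- (c) Given a rational $\varepsilon>0$, one can compute $n$ with $\int(\varphi_n^2-\varphi^2)<\varepsilon$.

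*Proof.* Let $z\in B$. Follow the orbit from $(\lambda^{-n}z,1)$ at time $-n$ to $(z,\varphi_n(z))$ at time $0$. Let $-s$ be the last negative time at which $y\ge y_*$. By (1) and (2),
$$\varphi_n(z)\ge y_*\prod_{l=1}^s300\,g(\lambda^{-l}z)\ge\beta y_*.$$
Thus $\varphi\ge\beta y_*$ on $B$, and (b) follows from Lemma 3 and compactness. The set $\{\varphi>0\}$ has positive measure and is rotation invariant up to a null set, so it has full measure.

Take any invariant probability measure with $y>0$ almost everywhere. It is carried by the image of each $f_\lambda^n$, so $y\le\varphi(z)$ almost everywhere. One iteration multiplies the bounded ratio $y/\varphi(z)$ by $\chi(y^2)/\chi(\varphi(z)^2)\ge1$. By invariance, this factor equals $1$ almost everywhere, so $y=\varphi(z)$. The $z$-marginal is Lebesgue measure, which proves (a).

For (c), we have almost everywhere
$$\log\varphi(\lambda z)-\log\varphi(z)=\log g(z)+\log\chi(\varphi(z)^2).$$
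The right side is integrable. The Birkhoff averages of the left side telescope and tend to zero in measure. Hence $\int\log\chi(\varphi^2)=-\int\log g=\log104$.

Choose a rational $\rho>0$ with $(\log\chi)'\le-\rho$ on $[0,1]$. Then
$$\rho\int(\varphi_n^2-\varphi^2)\le\log104-\int\log\chi(\varphi_n^2).$$
The right side is computable from $n$ and tends to zero, so a search finds a suitable $n$. ∎

## 3. Entropy driven by a clock

We now build a polynomial mechanism that performs one horseshoe step per turn of a clock, however irregularly the clock turns. The alternation of two relaxation phases is a device of Branicky [Br].

**Lemma 5.** There are $\mathbb Q$-polynomials $T:[0,1]\to(0,1)$ and $A_1:[-1,1]^2\to(0,\infty)$, and a rational $\delta\in(0,1/10]$ with $2\delta A_1<1$, with the following property.

Put $A(\zeta)=|\zeta|^2A_1(\zeta)$. For $\tau\in[0,\delta]$ and $\zeta\in[-1,1]^2$, define a self-map of $[0,1]^2$ by
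$$\Gamma_{\tau,\zeta}(a,b)=\big(a+\tau A(\zeta)(T(b)-a),\ \ b+\tau A(-\zeta)(a-b)\big).$$
Suppose that $\tau_t\in[0,\delta]$ and $\zeta_t=r_t\exp(i\theta_t)$ satisfy
$$\tfrac14\le r_t\le1,\qquad\theta_0\in[0,\delta],\qquad\theta_{t+1}=\theta_t+\arctan\tau_t,\qquad\theta_t/t\to\omega>0.$$
Then the sequence $(\Gamma_{\tau_t,\zeta_t})_{t\ge0}$ has entropy $\omega\log2/(2\pi)$.

*Proof.* We use the maximum norm on the square.

**Step 1: a stable model.** Let $T_0$ be the $C^1$ function, symmetric about $1/2$, that equals $0$ on $[0,0.3]$, equals $1$ on $[0.4,0.5]$, and satisfies $T_0(0.3+u/10)=3u^2-2u^3$ for $0\le u\le 1$. The set $T_0^{-1}[0.1,0.9]$ consists of two intervals $J_0\subset(0.3,0.4)$ and $J_1\subset(0.6,0.7)$, on which $|T_0'|\ge5$. Put $H(a,b)=(T_0(b),T_0(b))$.

*Claim.* If $H_0,H_1,\dots$ are self-maps of the square and each $H_j-H$ has supremum norm and Lipschitz constant at most $1/20$, then the sequence has entropy $\log2$.

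Consider a path on which $b$ takes a value at most $0.15$ and a value at least $0.85$. It has a subpath on which $b$ crosses $J_0$ while staying in $J_0$, and likewise for $J_1$. The image of either subpath under any $H_j$ is again a path of the original kind. By induction, every finite itinerary of $b$ through $J_0,J_1$ occurs. So the entropy is at least $\log2$.

For an orbit $p_j=(a_j,b_j)$, $0\le j\le n$, let $m$ be the first index with $b_m\notin J_0\cup J_1$, or $m=n$ if there is none. For $j>m$, induction gives $b_j\in[0,0.15]\cup[0.85,1]$, so $H(p_j)=0$. The *type* of the orbit consists of $m$ and the itinerary before time $m$. There are at most $2^{n+1}$ types.

Take two orbits of the same type and put $d_j=\|p_j-p_j'\|$. For $j\ge m+2$ we have $d_j\le d_{j-1}/20$. For $0<j<m$, expansion gives
$$5|b_j-b_j'|\le d_{j+1}+d_j/20.$$
The two components of $H$ agree, so $d_j\le|b_j-b_j'|+d_{j-1}/10$. Hence
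$$d_j\le d_{j+1}/5+d_j/100+d_{j-1}/10\qquad(0<j<m).$$
A positive maximum of $(d_j)$ can therefore occur only at $j=0$, $m$ or $m+1$. This gives $s_n(\varepsilon)\le2^{n+1}(1+1/\varepsilon)^6$ and proves the claim.

**Step 2: choice of the polynomials.** Fix a $\mathbb Q$-polynomial $T:[0,1]\to(0,1)$ with $|T-T_0|<1/40$ and $|T'-T_0'|<1/40$.

Given $\Lambda>0$ and $\eta\in(0,1)$, choose a continuous $A_0:[-1,1]^2\to[0,\Lambda]$ that vanishes near $0$ and on $\{\operatorname{Im}\zeta\le0\}$, and equals $\Lambda$ on the sector
$$\tfrac14\le|\zeta|\le1,\qquad\tfrac\pi4\le\arg\zeta\le\tfrac{3\pi}4.$$
Approximating $A_0/|\zeta|^2$ from above gives a positive $\mathbb Q$-polynomial $A_1$ with $A_0\le A\le A_0+\eta$. Then choose a rational $\delta\in(0,1/10]$ with $2\delta A_1<1$.

Consider the times $t$ with $2\pi j\le\theta_t<2\pi j+\pi$. Their steps $\tau_t$ sum to at most $4$. The steps for which $\zeta_t$ lies in the sector sum to at least $\pi/2-\delta>1$. If we replace $A(-\zeta_t)$ by $0$, the composition over these times is
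$$(a,b)\mapsto\big(T(b)+\rho(a-T(b)),\,b\big),\qquad0\le\rho=\prod_t(1-\tau_tA(\zeta_t))\le\exp(-\Lambda).$$

Both the true and the modified steps have the form $\mathrm{id}+\tau_tV_t$, with $\|V_t\|_{C^2}$ bounded in terms of $T$ and $\Lambda$ only. Since $A(-\zeta_t)\le\eta$, the two fields differ by $O(\eta)$ in $C^1$. Apply the discrete Gronwall inequality to orbits and then to their derivatives. It shows that the two compositions differ by at most $C(T,\Lambda)\eta$ in $C^1$.

Choosing $\Lambda$ large and then $\eta$ small therefore makes each first half-turn uniformly as $C^1$-close as we wish to $(a,b)\mapsto(T(b),b)$. The same argument makes each second half-turn close to $(a,b)\mapsto(a,a)$. Fix $\Lambda$ and $\eta$ so that the full-turn compositions $H_j$ always satisfy the hypothesis of the claim.

**Step 3: change of time.** Turn $j$ starts at a time $t_j$, with $t_0=0$ and $t_j/j\to2\pi/\omega$. Partial compositions within a turn have uniformly bounded Lipschitz constants, because their steps sum to at most $8$. Observing orbits only at the times $t_j$ thus changes the separation scale by at most a constant factor. The entropy is therefore $(\omega/2\pi)\log2$. ∎

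## 4. The construction

### Arithmetic data

With the notation of (T1), put
$$c_e=\inf\Big(\{1\}\cup\Big\{\frac{n_1}{n_2+1}:(n_1,n_2)\in W_e\Big\}\Big),$$
$$Q_e(c,n)=(n_2+1)\big(c-P(e,n)^2\big)-n_1.$$
If $c\le1$ and $P(e,n)\ne0$, then $Q_e(c,n)\le0$. Hence, for $c\in[0,1]$,
$$c>c_e\iff Q_e(c,n)>0\text{ for some }n\in\mathbb N^k.\tag{3}$$

Let $D$ bound the degree of $Q_e$ in each $n_j$, independently of $e$. For $l\in\mathbb N$ put
$$u_l=\Big(\tbinom l0,\dots,\tbinom lD\Big)\in\mathbb R^{D+1}.$$
Pascal's rule gives an integer matrix $U$ with $Uu_l=u_{l+1}$ and $\|U\|_\infty\le2$.

Expand $Q_e$ in products of binomial coefficients, and replace $\binom{n_j}r$ by the $r$-th coordinate of a vector variable $m_j$. After multiplication by a small positive rational $\epsilon_e$, we obtain a $\mathbb Q$-polynomial $R_e(c,m_1,\dots,m_k)$. It is computable from $e$, linear in each $m_j$, and bounded in absolute value by $1/2$ when all coordinates lie in $[-1,1]$. It satisfies
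$$R_e(c,u_{n_1},\dots,u_{n_k})=\epsilon_eQ_e(c,n).\tag{4}$$

### Fixed data

Choose Gaussian primes $\pi_0,\dots,\pi_k$ whose norms are distinct primes congruent to $1$ modulo $4$, and put $\lambda_j=\pi_j/\bar\pi_j$. By unique factorization these numbers are multiplicatively independent. Their joint rotation of $\mathbb T^{k+1}$ is therefore uniquely ergodic.

Let $\varphi^{(j)},\mu_j,\hat y_j$ be the objects of Lemma 4 for $\lambda_j$. The product $\boldsymbol\mu=\mu_0\times\dots\times\mu_k$ is ergodic, since it is the lift of Haar measure to an invariant graph.

Choose two more $\mathbb Q$-polynomials:

- $\kappa:[-1,1]\to(0,1)$, with $\kappa\ge3/4$ on $[-1,0]$ and $\kappa\le1/5$ on $[y_*,1]$;
- an odd $S$, increasing on $[0,3/2]$, with $S(r)\le r/2$ on $[0,1/4]$ and $3/4\le S\le7/8$ on $[1/2,3/2]$.

Both exist by Weierstrass approximation. For $S$, integrate a positive even polynomial close to an even nonnegative bump supported in $1/4\le|r|\le1/2$, with mass $13/16$ on each side.

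### The map

Put $\tau=\delta c\prod_{j=0}^ky_j^2$. Define $F_e$ by the following simultaneous updates:
$$
\begin{aligned}
c'&=c,&&c\in[0,1],\\
z_j'&=\lambda_jz_j(9-|z_j|^2)/8,&&z_j\in[-2,2]^2,\quad0\le j\le k,\\
y_j'&=g(z_j)\Psi(y_j),&&y_j\in[-1,1],\quad0\le j\le k,\\
m_j'&=\big(g(z_j)Um_j+y_j^2u_0\big)/4,&&m_j\in[-1,1]^{D+1},\quad1\le j\le k,\\
v'&=g(z_0)\Psi(v)+y_0^2R_e(c,m_1,\dots,m_k),&&v\in[-1,1],\\
\zeta'&=(1+i\tau)\,\kappa(v)\,\frac{S(|\zeta|)}{|\zeta|}\,\zeta,&&\zeta\in[-1,1]^2,\\
p'&=\Gamma_{\tau,\zeta}(p),&&p\in[0,1]^2.
\end{aligned}
$$
The $m_j$ are counters, $v$ is the error signal, and $\zeta$ is the clock.

Since $S$ is odd, $F_e$ is a $\mathbb Q$-polynomial map. It preserves the indicated box, because
$$|z_j'|<1.3,\qquad|y_j'|,\ \|m_j'\|_\infty,\ |v'|,\ |\zeta'|\le0.9.\tag{5}$$
Its dimension $d_0$ is independent of $e$, its degree is bounded, and its coefficients are computable from $e$.

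As $|1+i\tau|<1.01$, the clock obeys three rules.

- **(C1)** If $|\zeta|\le1/4$, then $|\zeta'|\le0.6|\zeta|$.
- **(C2)** If $v\ge y_*$, then $|\zeta'|<1/4$.
- **(C3)** If $v\le0$ and $|\zeta|\ge1/2$, then $|\zeta'|\ge1/2$.

Define
$$E(c)=\frac{\log2}{2\pi}\int_{\mathbb T^{k+1}}\arctan\Big(\delta c\prod_{j=0}^k\varphi^{(j)}(z_j)^2\Big)\,dz\qquad(0\le c\le1).$$
This function does not depend on $e$. It is continuous and vanishes at $0$, and it is strictly increasing by Lemma 4(a). It is computable by Lemma 4(c), since replacing each $\varphi^{(j)}$ by $\varphi^{(j)}_n$ changes the integral by at most $\sum_j\int\big((\varphi_n^{(j)})^2-(\varphi^{(j)})^2\big)$.

**Proposition 6.** $h(F_e)=E(c_e)$.

*Proof.* Let $f$ be the map on all coordinates except $p$, so that $F_e$ is a skew product over $f$. Let $h_x$ denote its fibre entropy.

**Step 1: $h(f)=0$.** The map $r\mapsto r(9-r^2)/8$ sends $(0,\sqrt8]$ into $(0,1.3)$. There it is increasing, and every orbit converges to $1$. So every invariant measure has $|z_j|\in\{0,1\}$ almost everywhere. On that set the $(c,z)$-factor is an isometry, so this factor has zero entropy.

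Add the other coordinates in the displayed order, using Bowen's inequality from (T3). The fibre maps for $m_j$ are contractions. Those for $y_j$ and $v$ are nondecreasing interval maps. For these, $s_n(\varepsilon)\le1+2(n+1)/\varepsilon$, since at any one time at most $2/\varepsilon$ consecutive gaps exceed $\varepsilon$.

Finally, lift $\zeta$ to polar coordinates in $[0,\sqrt2]\times\mathbb T$. Its fibre maps become products of a nondecreasing interval map and a rotation. All these fibre entropies vanish, so $h(f)=0$.

**Step 2: the contribution of an ergodic measure.** Let $\nu$ be an ergodic $f$-invariant probability measure. The coordinate $c$ is constant on its support. If $\tau=0$ almost everywhere or $\zeta=0$ almost everywhere, then the fibre maps $\Gamma$ are the identity, and $h_x=0$ almost everywhere. Otherwise call $\nu$ *active*.

Let $\nu$ be active. Forward-invariant sets have measure $0$ or $1$, so each $y_j$ is almost everywhere nonzero and of constant sign. The reflections $y_j\mapsto-y_j$ commute with $F_e$, so we may assume $y_j>0$. Since $g(0)=0$, we must have $|z_j|=1$ almost everywhere. Lemma 4(a) and unique ergodicity of the joint rotation now show that the $(z,y)$-marginal of $\nu$ is $\boldsymbol\mu$.

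By (C1), the forward-invariant set $\{|\zeta|\le1/4\}$ has measure zero, since otherwise $\zeta=0$ almost everywhere. With (5), this gives
$$\tfrac14\le|\zeta|\le1\quad\text{on }\operatorname{supp}\nu.\tag{6}$$
The argument of $\zeta$ advances by $\arctan\tau$ at each step. By Birkhoff's theorem, its mean speed is almost everywhere $\omega=\int\arctan\tau\,d\boldsymbol\mu>0$. Hence almost every orbit reaches a point with $\arg\zeta\in[0,\delta]$. At that point, Lemma 5 gives fibre entropy $E(c)$.

Always $h_x\le h_{f(x)}$, since one extra initial time costs only a bounded factor in the orbit count. By ergodicity, $h_x$ is almost everywhere constant. Thus
$$\int h_x\,d\nu=E(c)\quad\text{for every active }\nu.\tag{7}$$

**Step 3: if $0<c\le c_e$, there is an active measure with parameter $c$.** Let $\mathcal C$ be the closed convex cone generated by the vectors $u_l$. It contains $u_0$ and is preserved by $U$. By (3), (4) and multilinearity, $R_e(c,\cdot)\le0$ on $\mathcal C^k$.

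Consequently, with this value of $c$, the conditions
$$|z_j|=1,\qquad y_j\ge0,\qquad m_j\in\mathcal C,\qquad v\le0,\qquad|\zeta|\ge\tfrac12$$
define a compact forward-invariant set. For the last condition we use (C3).

Start with $(z,y)$ distributed according to $\boldsymbol\mu$, and with $m_j=0$, $v=0$, $\zeta=1$. Any limit of Cesàro averages of this measure is invariant, is carried by the set above, and has marginal $\boldsymbol\mu$. Since $\tau>0$ and $\zeta\ne0$ almost everywhere, almost every ergodic component is active.

**Step 4: if $c>c_e$, there is no active measure with parameter $c$.** Suppose $\nu$ is one, normalized as in Step 2. By (3), choose $n\in\mathbb N^k$ with $Q_e(c,n)>0$. Put $N=1+\max_jn_j$.

A continuous map of a compact space sends the support of an invariant measure onto itself. Also $\operatorname{supp}\boldsymbol\mu=\prod_j\operatorname{supp}\mu_j$. By Lemma 4(b), some point of $\operatorname{supp}\boldsymbol\mu$ therefore has an orbit with

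- $(z_j,y_j)=(1,\hat y_j)$ at time $N-n_j-1$, for $1\le j\le k$;
- $(z_0,y_0)=(1,\hat y_0)$ at time $N$.

By compactness, $\operatorname{supp}\nu$ projects onto $\operatorname{supp}\boldsymbol\mu$. Lift this point to $\operatorname{supp}\nu$ and follow its orbit, which stays in $\operatorname{supp}\nu$.

Let $j\ge1$. Because $g(1)=0$, at time $N-n_j$ we have exactly $y_j=0$ and $m_j=\hat y_j^2u_0/4$, whatever $m_j$ was before. From then on $y_j=0$. So at time $N$,
$$m_j=\frac{\hat y_j^2}4\Big(\prod_{l=1}^{n_j}\frac{g(\lambda_j^l)}4\Big)u_{n_j},$$
which is a positive multiple of $u_{n_j}$. By (4) and multilinearity, $R_e>0$ at time $N$.

At time $N+1$ we thus have $z_0=\lambda_0$, $y_0=0$ and $v>0$. Afterwards $y_0$ stays zero and $v'=g(z_0)\Psi(v)$. If $v$ always stayed below $y_*$, then (1) would give
$$v_{N+1+t}\ge v_{N+1}\prod_{l=1}^t300\,g(\lambda_0^l)\qquad(t\ge1).$$
Since $g(\lambda_0^l)=g(\lambda_0^{-l})$, the right side tends to infinity by (2) with $z=1$. This is impossible, so $v\ge y_*$ at some time. By (C2), one step later $|\zeta|<1/4$, contradicting (6).

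**Conclusion.** Combining (T3), (7) and Steps 3 and 4 gives $h(F_e)=\sup_{0\le c\le c_e}E(c)=E(c_e)$. ∎

## 5. Reduction to degree two

Call a map between boxes *elementary* if it is a composition of $\mathbb Q$-polynomial maps of degree at most two, each sending a whole box into the next box.

**Lemma 7.** Each $F_e$ is elementary. A factorization can be computed from $e$, with intermediate boxes independent of $e$.

*Proof.* Elementary maps are closed under composition. They are also closed under pairing $x\mapsto(\Phi(x),\Phi'(x))$: duplicate $x$ and run both factorizations in parallel, padding the shorter with identities. They include rational constants, projections, squaring $[-1,1]\to[0,1]$, and the map
$$(s,a,b)\mapsto(1-s)a+sb,\qquad[0,1]^3\to[0,1].\tag{8}$$
In particular, they include products and averages on $[0,1]$.

Let $q:[0,1]^d\to(0,1)$ be a $\mathbb Q$-polynomial. Its coefficients $b_{\mathbf j}$ in the tensor Bernstein basis of degree $N$ satisfy
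$$\max_{\mathbf j}|b_{\mathbf j}-q(\mathbf j/N)|\to0.$$
Indeed, by linearity it suffices to check monomials, and the coefficients of $x^r$ are $\binom jr/\binom Nr$. The convergence is uniform over bounded sets of polynomials of bounded degree.

For large $N$, all $b_{\mathbf j}$ therefore lie in $[0,1]$. De Casteljau's algorithm evaluates $q$ from these constants by repeated use of (8), with $s$ an input coordinate. So $q$ is elementary.

By (5) and affine rescaling, this handles $z_j',y_j',m_j',v'$ and $\zeta'$. Only $v'$ depends on $e$. It has bounded degree and $|v'|\le0.9$, so one Bernstein degree works for all $e$.

The coordinate $c'$ is a projection. Both components of $\Gamma$ have the form (8), with
$$s=\tau A(\pm\zeta)=c\cdot\prod_jy_j^2\cdot\frac{|\zeta|^2}2\cdot2\delta A_1(\pm\zeta).$$
Each factor is an elementary map into $[0,1]$, and so is $T$. ∎

**Lemma 8.** Let $F=\Phi_s\circ\dots\circ\Phi_1$, where the $\Phi_j:B_{j-1}\to B_j$ are continuous maps between boxes and $B_s=B_0$. Then the self-map
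$$\tilde F(x_0,\dots,x_{s-1})=\big(\Phi_s(x_{s-1}),\Phi_1(x_0),\dots,\Phi_{s-1}(x_{s-2})\big)$$
of $B_0\times\dots\times B_{s-1}$ satisfies $h(\tilde F)=h(F)$.

*Proof.* The map $\tilde F^s$ is the direct product of the $s$ cyclic rearrangements of the composition. Each has entropy $h(F)$, because $\Phi\circ\Phi'$ and $\Phi'\circ\Phi$ have conjugate inverse limits. Thus $s\,h(\tilde F)=s\,h(F)$. ∎

## 6. Entropy is upper-computable

The next proof is an effective version of Yomdin's reparametrization argument [Y], in the form used by Buzzi [Bu].

**Proposition 9.** For each $d$ there is an algorithm which, given a $\mathbb Q$-polynomial self-map $F$ of $[0,1]^d$, lists rationals with infimum $h(F)$.

*Proof.* Use the maximum norm. Compute an integer $L\ge1$ bounding $\|DF\|$ on the cube. Fix integers $q\ge1$ and $r\ge2$, and put $G=F^q$ and $M=2L^q$. All constants $C,C_1,C_2,\dots$ below depend only on $d$ and $r$, and are computable from $r$.

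For $x$ in the cube, put $G_x(u)=(G(x+\varepsilon u)-G(x))/\varepsilon$. Its first derivatives on $[-2,2]^d$ are bounded by $L^q+O(\varepsilon)$, and its higher derivatives are $O(\varepsilon)$. So we can compute $\varepsilon$, the reciprocal of an integer, such that all partial derivatives of orders $1,\dots,r$ of every $G_x$ are bounded by $M$ on $[-2,2]^d$.

Fix $x$ and set
$$\Phi_n(u)=\frac{G^n(x+\varepsilon u)-G^n(x)}\varepsilon,\qquad\Omega_n=\{u:\|\Phi_t(u)\|\le1\text{ for }0\le t\le n\}.$$
Let $I=(0,1)^d$. An *$n$-chart* is a $C^r$ map $\psi:I\to\mathbb R^d$ such that:

- $\Phi_t\circ\psi$ is $d$-Lipschitz for every $t\le n$;
- $\Phi_n\circ\psi$ takes values in $[-2,2]^d$, and its partial derivatives of orders $1,\dots,r$ are bounded by $1$.

*Claim.* $\Omega_n$ is covered by the images of at most $3^d(CM^{d/r})^n$ $n$-charts.

For $n=0$, use translations of $I$. Now let $\psi$ be an $n$-chart. Since $\Phi_{n+1}=G_{G^n(x)}\circ\Phi_n$, the chain rule bounds the derivatives of orders $1,\dots,r$ of $w=\Phi_{n+1}\circ\psi$ by $C_1M$.

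Cover $I$ by at most $C_2M^{d/r}$ open subcubes of side $(C_3M)^{-1/r}$, and rescale each to $I$. For large enough $C_3$, each rescaled $w$ differs from its Taylor polynomial $\Pi$ of degree $r-1$ by at most $1/4$ in every derivative of order $0,\dots,r$.

The graph $\{(a,\Pi(a)):a\in I,\ \|\Pi(a)\|<3/2\}$ is empty or has dimension $d$. Rescale it into $[0,1]^{2d}$ and apply (T4). We obtain at most $C_4$ maps $\alpha:I\to I$, whose images have union
$$\{\|\Pi\|<3/2\}\supset\{\|w\|\le1\},$$
such that $\alpha$ and $\Pi\circ\alpha$ have derivatives up to order $r$ bounded by $3\,r!$.

Then $w\circ\alpha=\Pi\circ\alpha+(w-\Pi)\circ\alpha$ takes values in $[-2,2]^d$ and has derivatives of orders $1,\dots,r$ bounded by $C_5$. Cover $I$ by $C_6$ small subcubes and rescale once more, so that these derivatives are at most $1$ and the reparametrizations are $1$-Lipschitz. Composing with $\psi$ gives $(n+1)$-charts that cover $\psi(I)\cap\Omega_{n+1}$. This proves the claim.

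Divide $[0,1]^d$ into closed grid cubes of side $\varepsilon$. Let $N_n$ count the words $(K_0,\dots,K_{n-1})$ of grid cubes such that some $x$ has $G^t(x)\in K_t$ for all $t<n$. Tarski's decision procedure computes $N_n$. The sequence is submultiplicative, so
$$\eta:=\lim_n\tfrac1n\log N_n=\inf_n\tfrac1n\log N_n.$$

If $x$ realizes a word, every point realizing that word lies in $x+\varepsilon\Omega_{n-1}$. At any fixed separation scale, the Lipschitz condition bounds the number of separated orbits in one chart independently of $n$. Therefore
$$q\,h(F)\le\eta+\log C+\tfrac dr\log M.$$
Conversely, a ball of radius $\varepsilon/2$ meets at most $3^d$ grid cubes. Comparison with spanning sets gives $\eta\le q\,h(F)+d\log3$.

Letting $q\to\infty$ and then $r\to\infty$ in these inequalities yields
$$h(F)=\inf_{q,r,n}\ \frac1q\Big(\frac{\log N_n}n+\log C+\frac dr\log(2L^q)\Big).$$
Each term is computable from $F,q,r,n$. Listing all rationals that exceed some term proves the proposition. ∎

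## 7. Proofs of the theorems

**Proof of Theorem 1.** Both (c) and (d) imply (b), and (b) implies (a) by Proposition 9.

Assume (a). Choose an integer $N\ge1$ with $\xi<NE(1)$, and let $c_*\in[0,1)$ satisfy $NE(c_*)=\xi$. Since $E$ is computable and $\xi$ is upper-computable, the set
$$\Big\{(n_1,n_2):\frac{n_1}{n_2+1}\le1,\ \ NE\Big(\frac{n_1}{n_2+1}\Big)>\xi\Big\}$$
is computably enumerable. Let $e$ be an index for it. As $E$ is strictly increasing, $c_e=c_*$.

Proposition 6 gives $h(F_e^N)=\xi$, which proves (c). By Lemma 7, $F_e^N$ is elementary. Lemma 8 then gives a $\mathbb Q$-polynomial map of degree at most two with the same entropy, which proves (d). ∎

**Proof of Theorem 2.** Fix $N$ with $NE(1)>1$. Applied to $F_e^N$, Lemmas 7 and 8 give a computable sequence of $\mathbb Q$-polynomial self-maps of degree at most two of one cube $[0,1]^{d_1}$. Their entropies are $NE(c_e)$.

(i) Given a machine, compute $e$ such that $W_e=\{(0,0)\}$ if it halts and $W_e=\varnothing$ otherwise. Then $c_e=0$ in the first case and $c_e=1$ in the second.

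(ii) Repeat the proof of Theorem 1 with this fixed $N$.

(iii) Membership in $\mathcal Q$ is decidable by Tarski's procedure. By Proposition 9, $h(F)=0$ exactly when, for every $m\ge1$, some listed rational is below $1/m$. This is a $\Pi_2^0$ condition.

For hardness, given a machine, compute $e$ with
$$W_e=\{(1,n):\text{the machine halts on at least }n\text{ inputs}\}.$$
Then $c_e=0$ exactly when the machine halts on infinitely many inputs, which is a $\Pi^0_2$-complete property. ∎
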